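\documentclass[12pt]{article}

\usepackage{geometry,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
  \newtheorem{theorem}{Theorem}[section]
  \newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
  \newtheorem{example}[theorem]{Example}
  \newtheorem{remark}[theorem]{Remark}

\newcommand{\qede}{\hspace*{\fill}$\Diamond$\medskip}
\newcommand{\e}{\mathrm{e}}
\newcommand{\md}{\mathrm{d}}
\newcommand{\id}{\,\mathrm{d}}
\newcommand{\Li}{\operatorname{Li}}
\newcommand{\Ti}{\operatorname{Ti}}
\newcommand{\Cl}[2]{\operatorname{Cl}_{#1}\left( {#2} \right)}
\newcommand{\Ls}[2]{\operatorname{Ls}_{#1}\left( {#2} \right)}

\title{A short log-sine evaluation of $\mu_2(1+x+y)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Borwein and Straub showed that the higher Mahler measure $\mu_2(1+x+y)$
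  equals $\frac{\pi^2}{4}+\frac3\pi\Ls{3}{\frac{2\pi}{3}}$, and also expressed
  it through an inverse tangent integral. We give a short, self-contained
  proof of both evaluations. It consists of differentiating $\mu_2(1+x+cy)$
  with respect to $c$ and integrating by parts once. The same calculation
  evaluates this measure for all $0<c\le2$.
\end{abstract}

\section{Preliminaries}

The \emph{higher Mahler measures} of a nonzero Laurent polynomial $P$ in $n$
variables are, following Kurokawa, Lal\'in and Ochiai \cite{klo}, the numbers
\begin{equation*}
  \mu_k(P) := \int_0^1\cdots\int_0^1
  \log^k\left|P\left(\e^{2\pi i t_1},\ldots,\e^{2\pi i t_n}\right)\right|
  \md t_1\cdots\md t_n.
\end{equation*}
Our aim is a simple proof of the evaluation of $\mu_2(1+x+y)$ due to Borwein
and Straub \cite[\S4.3]{bs}, which is Theorem \ref{thm:main} below.

We write
\begin{equation*}
  L(\theta) := \log\left|2\sin\frac\theta2\right|.
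\end{equation*}
This function is even and $2\pi$-periodic, and the double-angle formula for
the sine reads
\begin{equation}\label{eq:dup}
  L(2\theta) = L(\theta)+L(\pi-\theta).
\end{equation}
In the notation of Lewin \cite{lewin}, the \emph{Clausen function} and the
\emph{log-sine integral} of order three are
\begin{equation*}
  \Cl{2}{\sigma} := -\int_0^\sigma L(\theta)\id\theta,
  \qquad
  \Ls{3}{\sigma} := -\int_0^\sigma L(\theta)^2\id\theta.
\end{equation*}
The \emph{dilogarithm} and the \emph{inverse tangent integral} of order three
are needed only for $0\le z\le1$, where
\begin{equation*}
  \Li_2(z) := \sum_{n=1}^\infty\frac{z^n}{n^2},
  \qquad
  \Ti_3(z) := \sum_{n=0}^\infty\frac{(-1)^n z^{2n+1}}{(2n+1)^3}.
\end{equation*}
Note that $\Li_2(1)=\pi^2/6$ and that $z\Li_2'(z)=-\log(1-z)$ for $z<1$.

\section[Log-sine integrals at pi and pi/3]{Log-sine integrals at $\pi$ and $\pi/3$}

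The values in this section are classical, see \cite{lewin}. We include their
derivations so that the proof depends on no tabulated formula.

\subsection[Log-sine integrals at pi]{Log-sine integrals at $\pi$}

For $0\le r\le1$ the function $\log|1+r\e^{i\omega}|$ has the Fourier series
$-\sum_{n\ge1}(-r)^n\cos(n\omega)/n$. Its mean is therefore $0$, and by
Parseval's identity its mean square is $\frac12\Li_2(r^2)$. The case $r=1$
gives
\begin{equation}\label{eq:atpi}
  \int_0^\pi L(\theta)\id\theta = 0,
  \qquad
  \int_0^\pi L(\theta)^2\id\theta = \frac{\pi^3}{12}.
\end{equation}
More generally, for $a>0$ and $b\ge0$, taking out the larger of $a$ and $b$ as
a factor gives
\begin{equation}\label{eq:F}
  F(a,b) := \mu_2(a+by)
  = \log^2\max\{a,b\}
  + \frac12\Li_2\left(\frac{\min\{a,b\}^2}{\max\{a,b\}^2}\right).
\end{equation}
This analogue of Jensen's formula is from \cite{klo}, and it is also the
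starting point in \cite{bs}.

\subsection[Log-sine integrals at pi/3]{Log-sine integrals at $\pi/3$}

The next two values serve only to pass from the log-sine form of Theorem
\ref{thm:main} to its inverse tangent form.

\begin{example}[Two values at $\pi/3$]
  We have
  \begin{equation}\label{eq:atpi3}
    \Cl{2}{\frac{2\pi}{3}} = \frac23\Cl{2}{\frac\pi3},
    \qquad
    \int_0^{\pi/3}L(\theta)^2\id\theta = \frac{7\pi^3}{108}.
  \end{equation}
  For the first, integrate \eqref{eq:dup} over $[0,\pi/3]$ and use
  \eqref{eq:atpi} to get
  $-\frac12\Cl{2}{\frac{2\pi}3}=-\Cl{2}{\frac\pi3}+\Cl{2}{\frac{2\pi}3}$.

  For the second, integrate $\log^2(1-z)/z$, which is holomorphic off
  $[1,\infty)$, from $0$ to $\e^{i\pi/3}$ along two paths. One is the segment
  $[0,1]$ followed by the arc $z=\e^{i\theta}$, and the other is the arc
  $z=1-\e^{-i\theta}$, with $0\le\theta\le\pi/3$ on both arcs. The two
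  integrals agree by Cauchy's theorem, since an indentation of radius
  $\varepsilon$ at $z=1$ contributes only $O(\varepsilon\log^2\varepsilon)$.
  The segment contributes a real number, and
  $\log(1-\e^{\pm i\theta})=L(\theta)\mp i(\pi-\theta)/2$. Comparing imaginary
  parts, we find
  \begin{equation*}
    \int_0^{\pi/3}\left(L(\theta)^2-\frac{(\pi-\theta)^2}{4}\right)\md\theta
    = \int_0^{\pi/3}\frac{\theta^2}{2}\id\theta.
  \end{equation*}
  The required value is thus
  $\frac{19}{324}\pi^3+\frac{1}{162}\pi^3=\frac{7}{108}\pi^3$.
  \qede
\end{example}

\section[Evaluation of mu2(1+x+y)]{Evaluation of $\mu_2(1+x+y)$}

The value $5\pi^2/54$ stated for $\mu_2(1+x+y)$ in \cite{klo} was shown to be
wrong by Borwein and Straub, who replaced it by the following.

\begin{theorem}[Borwein and Straub \cite{bs}]\label{thm:main}
  The measure $\mu_2(1+x+y)$ is given by
  \begin{align}
    \mu_2(1+x+y) &= \frac{\pi^2}{4}+\frac3\pi\Ls{3}{\frac{2\pi}{3}}
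    \label{eq:mainLs}\\
    &= \frac{24}{5\pi}\Ti_3\left(\frac1{\sqrt3}\right)
    + \frac{2\log3}{\pi}\Cl{2}{\frac\pi3}
    - \frac{\log^2 3}{10}-\frac{19\pi^2}{180}. \label{eq:mainTi}
  \end{align}
\end{theorem}

\begin{remark}[Earlier proofs]
  The proof in \cite{bs} first reduces the measure to an integral of a
  dilogarithm, using the analytic continuation of a ${}_4F_3$. It then passes
  through a double binomial sum and a beta integral to trilogarithms at
  complex arguments, and finishes with several reduction formulae. A second
  proof of \eqref{eq:mainLs} was given by D.~Borwein, J.~Borwein, Straub and
  Wan \cite[\S5]{bbsw}. It expands the ${}_3F_2$ formula of \cite{bswz} for
  the moments of a three-step random walk, and relies on the evaluations of
  multiple inverse binomial sums by Davydychev and Kalmykov \cite{dk}. The
  proof below needs no hypergeometric function, binomial sum or functional
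  equation for polylogarithms.
  \qede
\end{remark}

The idea is to let the coefficient of $y$ grow from $0$, and to write it as a
chord $2\sin(\theta/2)$ of the unit circle, just as one does for $|1+x|$.
Differentiating \eqref{eq:F} then replaces the dilogarithm by the logarithm of
a difference of two squared chords, and such a difference factors.

Differentiation in a parameter is a familiar device for ordinary Mahler
measures, see for instance \cite{rv,lalin}. The angle we use is the one in the
Cassaigne--Maillot formula \cite{maillot}, which gives
$\pi\mu_1(1+x+cy)=\Cl{2}{\sigma}+\sigma\log c$ for $c=2\sin(\sigma/2)$. The
areal analogue of the same family is studied in \cite{lnrr}. We use none of
these results, and we know of no earlier occurrence of the following
counterpart for $\mu_2$.

\begin{proposition}[A one-parameter evaluation]\label{prop:family}
  Let $0<\sigma\le\pi$ and $c=2\sin(\sigma/2)$. Then
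  \begin{equation}\label{eq:family}
    \begin{split}
      \pi\mu_2(1+x+cy)
      &= \frac{\pi^3}{4}+\Ls{3}{2\sigma}+2\Ls{3}{\pi-\sigma}\\
      &\quad+2\left\{\Cl{2}{\sigma}-\Cl{2}{2\sigma}\right\}\log c.
    \end{split}
  \end{equation}
\end{proposition}

\begin{proof}
  Put $a=2\sin(t/2)$ and $b=2\sin(\theta/2)$ with $0<t,\theta<\pi$. Since
  $|1+x|=a$ at $x=-\e^{\pm it}$, integrating first over $y$ gives
  \begin{equation}\label{eq:start}
    \pi\mu_2(1+x+cy) = \int_0^\pi F(a,c)\id t.
  \end{equation}
  From $a^2-b^2=4\sin\frac{t+\theta}{2}\sin\frac{t-\theta}{2}$ we have
  \begin{equation*}
    h(t) := \log|a^2-b^2| = L(t+\theta)+L(t-\theta),
  \end{equation*}
  and so differentiation of \eqref{eq:F} yields
  \begin{equation*}
    b\,\frac{\partial F}{\partial b}(a,b) =
    \begin{cases}
      2\log b+\log(1-a^2/b^2) = h(t) & \text{if $t<\theta$},\\
      -\log(1-b^2/a^2) = 2L(t)-h(t) & \text{if $t>\theta$}.
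    \end{cases}
  \end{equation*}
  Both $L$ and $h$ have integral zero over $[0,\pi]$, by \eqref{eq:atpi} and
  because $\int_0^\pi h(t)\id t=\int_{-\pi}^{\pi}L(t+\theta)\id t$. Hence the
  integral of $2L-h$ over $[\theta,\pi]$ is that of $h-2L$ over $[0,\theta]$.
  As $\int_0^\theta h(t)\id t=\int_0^{2\theta}L(t)\id t$, it follows that
  \begin{equation}\label{eq:key}
    \int_0^\pi b\,\frac{\partial F}{\partial b}(a,b)\id t
    = 2\int_0^\theta\left\{h(t)-L(t)\right\}\md t = 2I(\theta),
    \qquad I(\theta) := \int_\theta^{2\theta}L(t)\id t.
  \end{equation}

  We now integrate with respect to $b$. The function $b\mapsto F(a,b)$ is
  continuous, and is smooth for $b\ne a$. On $[0,2]$ the two terms in
  \eqref{eq:F} have total variations at most $\log^2a+\log^22$ and $\pi^2/6$
  respectively, and these bounds are integrable in $t$. We may therefore
  insert $F(a,c)=L(t)^2+\int_0^c\frac{\partial F}{\partial b}\id b$ into
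  \eqref{eq:start} and apply Fubini's theorem. With \eqref{eq:atpi},
  \eqref{eq:key} and $\md b/b=L'(\theta)\id\theta$ this gives
  \begin{equation}\label{eq:single}
    \pi\mu_2(1+x+cy)
    = \frac{\pi^3}{12}+2\int_0^\sigma L'(\theta)I(\theta)\id\theta.
  \end{equation}

  Finally, $I'(\theta)=2L(2\theta)-L(\theta)$. Completing the square and using
  \eqref{eq:dup}, we get
  \begin{equation*}
    -L(\theta)I'(\theta)
    = \left\{L(2\theta)-L(\theta)\right\}^2-L(2\theta)^2
    = L(\pi-\theta)^2-L(2\theta)^2.
  \end{equation*}
  Since $L(\theta)I(\theta)=O(\theta\log^2\theta)$ as $\theta\to0$,
  integration by parts turns \eqref{eq:single} into
  \begin{equation*}
    \pi\mu_2(1+x+cy)
    = \frac{\pi^3}{12}+2I(\sigma)\log c
    + 2\int_{\pi-\sigma}^{\pi}L(\theta)^2\id\theta
    - \int_0^{2\sigma}L(\theta)^2\id\theta.
  \end{equation*}
  In view of \eqref{eq:atpi}, this is \eqref{eq:family}.
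\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
  Take $\sigma=\pi/3$ in Proposition \ref{prop:family}. Then $c=1$ and
  $2\sigma=\pi-\sigma=2\pi/3$, so \eqref{eq:family} is exactly
  \eqref{eq:mainLs}.

  For \eqref{eq:mainTi}, abbreviate $\mu:=\mu_2(1+x+y)$. By \eqref{eq:atpi},
  the evaluation just proved says that
  \begin{equation}\label{eq:J}
    \int_{2\pi/3}^{\pi}L(\theta)^2\id\theta = \frac{\pi\mu}{3}.
  \end{equation}
  Let $T(\theta):=\log\tan(\theta/2)=L(\theta)-L(\pi-\theta)$. By
  \eqref{eq:dup},
  \begin{equation*}
    T(\theta)^2 = 2L(\theta)^2+2L(\pi-\theta)^2-L(2\theta)^2.
  \end{equation*}
  Hence \eqref{eq:atpi}, \eqref{eq:atpi3} and \eqref{eq:J} give
  \begin{align*}
    \int_0^{\pi/3}T(\theta)\id\theta
    &= -\Cl{2}{\frac\pi3}-\Cl{2}{\frac{2\pi}{3}} = -\frac53\Cl{2}{\frac\pi3},\\
    \int_0^{\pi/3}T(\theta)^2\id\theta
    &= \frac{7\pi^3}{54}+\frac{2\pi\mu}{3}
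    - \frac12\left(\frac{\pi^3}{12}-\frac{\pi\mu}{3}\right)
    = \frac{5\pi\mu}{6}+\frac{19\pi^3}{216}.
  \end{align*}
  On the other hand, the substitution $u=\sqrt3\tan(\theta/2)$ and termwise
  integration show that
  \begin{equation*}
    \int_0^{\pi/3}\left(T(\theta)+\frac{\log3}{2}\right)^2\md\theta
    = \frac{2}{\sqrt3}\int_0^1\frac{\log^2u}{1+u^2/3}\id u
    = 4\Ti_3\left(\frac1{\sqrt3}\right).
  \end{equation*}
  Expanding the square, we obtain
  \begin{equation*}
    4\Ti_3\left(\frac1{\sqrt3}\right)
    = \frac{5\pi\mu}{6}+\frac{19\pi^3}{216}
    - \frac{5\log3}{3}\Cl{2}{\frac\pi3}+\frac{\pi\log^23}{12},
  \end{equation*}
  and solving for $\mu$ gives \eqref{eq:mainTi}.
\end{proof}

\begin{remark}
  The passage from \eqref{eq:mainLs} to \eqref{eq:mainTi} amounts to a direct
  derivation of the relations between inverse tangent and log-sine integrals
  that \cite{bs} quotes from \cite{lewin}. Equation \eqref{eq:J} also puts the
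  theorem in the compact form
  \begin{equation*}
    \mu_2(1+x+y)
    = \frac3\pi\int_0^{\pi/3}\log^2\left(2\cos\frac\theta2\right)\md\theta
    \approx 0.4193,
  \end{equation*}
  in agreement with the numerical value reported in \cite{bs}.
  \qede
\end{remark}

\begin{example}[Further values of $\mu_2(1+x+cy)$]
  The choices $\sigma=\pi$ and $\sigma=\pi/2$ in \eqref{eq:family} give
  \begin{align*}
    \mu_2(1+x+2y) &= \frac{\pi^2}{12},\\
    \mu_2(1+x+\sqrt2\,y) &= \frac{\pi^2}{6}+\frac2\pi\Ls{3}{\frac\pi2}
    + \frac{\log2}{\pi}\Cl{2}{\frac\pi2}.
  \end{align*}
  After a change of variables, the first is the evaluation
  $\mu_2(2+x+y)=\zeta(2)/2$ of \cite{klo}.
  \qede
\end{example}

\section{Conclusion}

Proposition \ref{prop:family} accounts for the shape of \eqref{eq:mainLs}. A
triangle with sides $1,1,c$ and apex angle $\sigma$ contributes one log-sine
integral at $2\sigma$ and two at $\pi-\sigma$. When the triangle is equilateral
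these arguments coincide and the Clausen terms drop out, which leaves
$3\Ls{3}{\frac{2\pi}{3}}$.

The measure $\mu_3(1+x+y)$ is treated in \cite{bbsw} by hypergeometric
expansion. Does varying the coefficient of $y$ shorten that evaluation as well?

\end{document}
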